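# A Siu theorem for quaternionic closed positive currents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wan and Wang proved that quaternionic closed positive currents have Lelong numbers. We prove that every upper level set of these numbers is a locally finite union of quaternionic affine subspaces, and we obtain a Siu decomposition. We also extend their convergence theorem and Lelong–Jensen formula to unbounded functions and arbitrary closed positive currents. The hypothesis for convergence is a sharp Hausdorff measure condition.

## 1. Introduction

Let $\Omega\subset\mathbb H^n$ be open. We use the operators $d_0,d_1,\triangle=d_0d_1$ and the notions of positivity and closedness of Wan and Wang [WW]. "Psh" means quaternionic plurisubharmonic and not identically $-\infty$ on any component. We identify a $2n$-form with its coefficient. A current of degree $2n-2p$ has *dimension* $p$.

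Put $\beta=\frac18\triangle|q|^2$, and let $\alpha_m$ be the volume of the unit ball of $\mathbb R^m$. For a closed positive current $T$ of dimension $p$, set
$$\sigma_T=\frac{T\wedge\beta^p}{p!},\qquad \nu(T,a)=\lim_{r\to0}\frac{\sigma_T(B(a,r))}{\alpha_{4p}r^{4p}},\qquad E_c(T)=\{\nu(T,\cdot)\ge c\}.$$

For psh $u$, let $\Phi^M(x,r)$, $\Phi^S(x,r)$ and $\Phi^V(x,r)$ be its maximum on $\overline B(x,r)$, its spherical mean and its solid mean. The associated densities are $\Theta^\bullet(u,x)=\lim_{r\to0}-r^2\Phi^\bullet(x,r)$.

### Previous results

Wan and Wang proved that the quotient defining $\nu$ increases with $r$, so that $\nu$ exists [WW, Prop. 4.2]. For locally bounded psh functions, they proved continuity of $\triangle u_1\wedge\dots\wedge\triangle u_k$ along decreasing sequences and a Lelong–Jensen formula [WW, Thms. 3.1, 5.1]. Wan extended the operator to Cegrell classes [W1]. Wan also extended the operator and the Lelong–Jensen formula to certain other unbounded functions [W2].

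The best results I know on the level sets concern functions.

* Harvey and Lawson [HL1] proved that $\{\Theta^\bullet\ge c\}$ is closed and has locally finite $\mathcal H^{4n-4}$ measure. They proved discreteness for equations with strong uniqueness of tangents. The real, complex and quaternionic Monge–Ampère equations are the three exceptions in their uniqueness theorem.
* They classified the tangents of quaternionic psh functions in [HL2].
* Chu [C] proved Minkowski estimates and rectifiability for the strata of the singular set.

In the complex case the level sets are analytic, by Siu's theorem [Si]. We settle the quaternionic case, for currents of every dimension.

### New results

A *$p$-plane* is an affine right quaternionic subspace of quaternionic dimension $p$. A *$p$-flat* is a connected component $\Lambda$ of $L\cap\Omega$, where $L$ is a $p$-plane. In unitary affine coordinates with $L=\mathbb H^p\times\{0\}$, put
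$$[\Lambda]=\mathcal H^{4p}|_\Lambda\;\omega^{2p}\wedge\dots\wedge\omega^{2n-1}.$$
This is a closed positive current.

**Theorem A.** *Let $T$ be a closed positive current of dimension $p<n$ on $\Omega$.*

1. *For every $c>0$, the set $E_c(T)$ is a locally finite union of flats of dimension at most $p$.*
2. *There is a unique decomposition $T=\sum_j\lambda_j[\Lambda_j]+R$ with at most countably many distinct $p$-flats $\Lambda_j$, numbers $\lambda_j>0$, and a closed positive current $R$ such that no $E_c(R)$, $c>0$, contains a $p$-flat.*
3. *For every psh $u$ and $c>0$, each of the three sets $\{\Theta^\bullet(u,\cdot)\ge c\}$ is a locally finite union of flats.*

Every finite union of planes of dimension at most $p$ occurs in (1), so this local description is complete (§7).

Let $Z(u)$ be the closed set of points near which $u$ is unbounded. We say that psh functions $u^j$ tend to $u$ *from above* if $u^j\ge u$ and $u^j\to u$ in $L^1_{\rm loc}$. Decreasing convergence is a special case.

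**Theorem B.** *Let $T$ be closed positive of dimension $p\le n$, and let $u_1,\dots,u_k$ be psh, with $k\le p+1$. Assume that*
$$\mathcal H^{4(p+1-|I|)}\Big(\operatorname{supp}T\cap\bigcap_{i\in I}Z(u_i)\Big)=0\quad\text{for all }\emptyset\ne I\subset\{1,\dots,k\}.\tag{H}$$
*Then $S=\triangle u_2\wedge\dots\wedge\triangle u_k\wedge T$ is defined inductively, and $u_1\in L^1_{\rm loc}(\sigma_S)$. The product $\triangle u_1\wedge S:=\triangle(u_1S)$ is closed, positive and symmetric in the $u_i$. If $u_i^j\to u_i$ from above, then*
$$u_1^j\,\triangle u_2^j\wedge\dots\wedge\triangle u_k^j\wedge T\longrightarrow u_1S$$
*weakly. Consequently the full products converge too.*

**Corollary C (Lelong–Jensen formula).** *Let $T$ be closed positive of dimension $p\ge1$. Let $u$ and $\varphi$ be psh, with $\varphi:\Omega\to[-\infty,\infty)$ continuous. Suppose that $(u,\varphi,\dots,\varphi)$, with $p$ copies of $\varphi$, satisfies (H), and that $\{\varphi\le r\}\cap\operatorname{supp}T$ is compact. With $\varphi_r=\max(\varphi,r)$,*
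$$\int u\,\big[(\triangle\varphi_r)^p-(\triangle\varphi)^p\big]\wedge T=\int_{-\infty}^r dt\int_{\{\varphi<t\}}\triangle u\wedge(\triangle\varphi)^{p-1}\wedge T<\infty .$$

For $T=1$ and locally bounded functions, Theorem B and Corollary C give the two theorems of [WW] cited above. I have not been able to compare their hypotheses in detail with [W2], so some overlap is possible. The principal new result is Theorem A.

### Method and credit

Several tools are adapted from complex analysis:

* Skoda's potential [Sk] and Kiselman's attenuation of singularities [K];
* the El Mir–Sibony cut-off argument and Demailly's comparison and Jensen arguments [D1];
* the Oka inequality of Fornæss and Sibony [FS], whose intersection theorem is the model for Theorem B.

We prove the quaternionic versions that we need.

The usual proofs of Siu's theorem then construct holomorphic functions by $L^2$ estimates. We replace that step by an induction on the dimension of the current. The theorems of Preiss and Allard show that the top-dimensional part of a level set is flat. After removing it, we capture the rest in a level set of a current of smaller dimension. This use of self-intersections is inspired by [D2].

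## 2. Preliminaries

We write $\operatorname{Lap}$ for the Euclidean Laplacian and $D^2$ for the real Hessian. The following facts are from [WW, §§2–3].

* The operators $d_0,d_1$ are anticommuting graded derivations of square zero, compatible with quaternionic linear changes of coordinates.
* If $u$ is smooth and psh, then $\triangle u$ is strongly positive.
* Strongly positive elements span $\wedge^{2k}\mathbb C^{2n}$, and positive currents have measure coefficients.
* A $2k$-element is positive exactly when its pullbacks by all right linear maps $\mathbb H^k\to\mathbb H^n$ are nonnegative. Hence linear pullbacks preserve positivity.

For a quaternionic linear subspace $W$ of dimension $d$, let $P_W$ be the orthogonal projection onto $W$, and put $\beta_W=\frac18\triangle|P_Wq|^2$. In adapted unitary coordinates, $\beta_W=\sum_{l<d}\omega^{2l}\wedge\omega^{2l+1}$. Thus, for a function $f$ on $W$,
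$$\triangle f\wedge\beta_W^{d-1}=\tfrac1d(\operatorname{Lap}f)\,\beta_W^d.\tag{1}$$
In particular $\sigma_{\triangle u}=\operatorname{Lap}u$. By the classical Jensen formula, $\nu(\triangle u,\cdot)$, $\Theta^S(u,\cdot)$ and $\Theta^V(u,\cdot)$ therefore agree up to positive dimensional factors.

The elementary strongly positive $2d$-elements are the positive multiples of the forms $\beta_W^d$. Also, $\beta^d-\beta_W^d$ is strongly positive. Hence any positive current $T$ of dimension $d$ can be written as $T=\tau\sigma_T$, where $\tau$ is a bounded field of positive elements with $\tau\wedge\beta^d/d!=1$.

Psh functions are subharmonic, and their mollifications are psh and decrease to them. If $S$ is closed positive and $u\in L^1_{\rm loc}(\sigma_S)$ is psh, mollifying $u$ shows that $\triangle u\wedge S:=\triangle(uS)$ is closed positive.

We also use the standard density estimate [S, §3]. If the $m$-density of a Radon measure $\mu$ lies in $[s,t]$ on a Borel set $E$, with $t>0$, then
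$$s\,\mathcal H^m(E)\le\mu(E)\le2^mt\,\mathcal H^m(E).\tag{2}$$
So, for $T$ closed positive of dimension $p$, the set $E_c(T)$ has locally finite $\mathcal H^{4p}$ measure, and $\sigma_T$ vanishes on $\mathcal H^{4p}$-null sets. By monotonicity, $E_c(T)$ is closed.

**Lemma 1.** *Let $T=\tau\sigma_T$ be closed positive of dimension $p\ge1$. Define a symmetric matrix field $A$ by*
$$\tau\wedge\triangle f\wedge\beta^{p-1}/(p-1)!=\operatorname{tr}(A\,D^2f).$$
*Then $A$ is right $\mathbb H$-linear, $0\le A\le I$, and $\operatorname{tr}A=4p$. Moreover,*
$$\int A\nabla g\,d\sigma_T=0\qquad(g\in C_c^\infty(\Omega)).\tag{3}$$

*Proof.* Taking $f=|q|^2$ gives the trace. Let $e$ be a unit vector, $\ell=\langle e,\cdot\rangle$ the corresponding real linear function, and $W=e\mathbb H$. Then $\frac12\triangle\ell^2=d_0\ell\wedge d_1\ell=\beta_W$, as one checks for $\ell=x_0$. Since $\beta_W^2=0$,
$$\langle Ae,e\rangle=\frac{\tau\wedge\beta_W\wedge\beta^{p-1}}{(p-1)!}=\frac{\tau\wedge(\beta^p-\beta_{W^\perp}^p)}{p!}\in[0,1].$$
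This number depends only on $e\mathbb H$, so $A$ commutes with right multiplication by unit quaternions.

By polarization,
$$2\langle A\nabla g,e\rangle=\tau\wedge\big(d_0(g\,d_1\ell)-d_1(g\,d_0\ell)\big)\wedge\beta^{p-1}/(p-1)!.$$
Closedness of $T$ gives (3). ∎

**Lemma 2.** *Let $T$ be closed positive of dimension $p\ge1$, let $v$ be psh, and let $F=\{v=-\infty\}$. Then $\mathbf 1_FT$ is closed.*

*Proof.* Let $J$ be the antilinear map on 1-elements with $J\omega^{2l}=\omega^{2l+1}$ and $J\omega^{2l+1}=-\omega^{2l}$. For real $f$ we have $d_1f=Jd_0f$. Every 1-element $\gamma$ is $d_0\ell$ for a real linear $\ell$, so $\gamma\wedge J\gamma$ is strongly positive.

For $\dim W=p-1$, the form $(\gamma,\gamma')\mapsto\tau\wedge\gamma\wedge J\gamma'\wedge\beta_W^{p-1}$ is therefore positive semidefinite Hermitian. The elements $J\gamma'\wedge\beta_W^{p-1}$ span $\wedge^{2p-1}\mathbb C^{2n}$. For smooth real $w$, Cauchy–Schwarz now gives
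$$|\tau\wedge d_\alpha w|^2\le C\,\tau\wedge d_0w\wedge d_1w\wedge\beta^{p-1}\qquad(\alpha=0,1).$$

Suppose also that $w$ is psh and $0\le w\le1$. Then $2d_0w\wedge d_1w\le\triangle w^2$. For a cut-off $\chi\ge0$,
$$2\int\chi\,T\wedge d_0w\wedge d_1w\wedge\beta^{p-1}\le\int w^2\,T\wedge\triangle\chi\wedge\beta^{p-1}\le C_\chi .$$
Choose a smooth $h$ equal to $1$ near $0$ and to $0$ near $1$. For a test form $\phi$, integration by parts and these two estimates give
$$\Big|\int h(w)\,T\wedge d_\alpha\phi\Big|^2\le C_\phi\int_{\operatorname{supp}\phi}h'(w)^2\,d\sigma_T,$$
with $C_\phi$ independent of $w$.

This inequality passes to pointwise limits of $w$. Locally we may assume $v<0$, so by mollification it holds for $w=e^{v/N}$. As $N\to\infty$, we have $h(w)\to\mathbf 1_F$ and $h'(w)\to0$ pointwise and boundedly. The lemma follows. ∎

**Lemma 3.** *Let $S$ be closed positive of dimension $d\ge1$, and let $v\in L^1_{\rm loc}(\sigma_S)$ be psh. If $v(x)\le-\delta|x-a|^{-2}$ near $a$, with $\delta>0$, then*
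$$\nu(\triangle v\wedge S,a)\ge\frac{\alpha_{4d}}{\alpha_{4d-4}}\,\delta\,\nu(S,a).$$

*Proof.* Take $a=0$. Put $\rho=|x|^2+\varepsilon^2$ and $w_\varepsilon=\max(v,-\delta/\rho-1/\varepsilon)$. These functions are psh and tend to $v$ in $L^1_{\rm loc}(\sigma_S)$. Hence $S_\varepsilon:=\triangle w_\varepsilon\wedge S\to\triangle v\wedge S$.

On $B(0,\varepsilon)$ we have $|x|^{-2}-\rho^{-1}\ge1/(2\varepsilon^2)$. So $w_\varepsilon=-\delta/\rho-1/\varepsilon$ there when $\varepsilon$ is small. On this ball, Lemma 1 for $S$ gives
$$\operatorname{tr}\big(A\,D^2(-1/\rho)\big)=8d\rho^{-2}-8\rho^{-3}\langle Ax,x\rangle\ge8\varepsilon^2\rho^{-3}\ge\varepsilon^{-4}.$$
For $r>\varepsilon$, monotonicity for $S_\varepsilon$ and for $S$ yields
$$r^{4-4d}\sigma_{S_\varepsilon}(B(0,r))\ge\delta\,\varepsilon^{-4d}\sigma_S(B(0,\varepsilon))\ge\delta\,\alpha_{4d}\,\nu(S,0).$$
Let $\varepsilon\to0$, using closed balls, and then let $r\to0$. ∎

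## 3. Products of unbounded functions

**Lemma 4.** *Let $1\le d\le n$, and let $Z\subset\Omega$ be closed with $\mathcal H^{4d}(Z)=0$.*

(a) *For each point of $\Omega$ there are a neighbourhood $U$, a compact set $K\subset\Omega\setminus Z$ and a constant $C$ such that $\sigma_R(U)\le C\sigma_R(K)$ for every positive current $R$ of dimension $d$ with $\triangle R\le0$.*

(b) *If $R$ is positive of dimension $d$, is supported in $Z$, and $\triangle R$ has measure coefficients, then $R=0$.*

*Proof.* We work near $0$. Call a $d$-dimensional subspace $W$ *good* if $W^\perp\cap Z\subset\{0\}$. For $|x|\ge\eta$, a random $W^\perp$ meets $B(x,r)$ with probability at most $C(r/\eta)^{4d}$. Covering $Z\setminus B(0,\eta)$ by small balls shows that almost every $W$ is good.

By continuity, the linear span of the forms $\beta_W^d$ with $W$ good contains every $\beta_W^d$, and hence contains $\beta^d$. It therefore suffices to bound the positive measure $R\wedge\beta_W^d$ near $0$, or to show that it vanishes there, for each fixed good $W$.

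Write $q=(q',q'')\in W\times W^\perp$. Choose a cut-off $g(q'')\ge0$ with small support, equal to $1$ near $0$. (If $d=n$, take $g=1$.) For small $\delta>0$, the compact set
$$K_1=\{|q'|\le3\delta\}\times\operatorname{supp}\nabla g$$
misses $Z$. Let $Z'$ be the projection to $W$ of $Z\cap(\{|q'|\le3\delta\}\times\operatorname{supp}g)$. It is compact and Lebesgue null. By (1), for $f\in C_c^\infty(\{|q'|<3\delta\})$,
$$\triangle(fg)\wedge\beta_W^{d-1}=\tfrac1d\,g\,(\operatorname{Lap}f)\,\beta_W^d\quad\text{off }K_1.\tag{4}$$

(a) Choose a closed ball $\overline B(b,\eta)\subset\{|q'|<\delta\}\setminus(Z'\cup\{0\})$. Let $h$ be smooth and zero on $(-\infty,0]$, with $h''>0$ on $(0,\infty)$. Choose a smooth $f\ge0$ that equals
$$h\big(|q'-b|^{2-4d}-(2\delta)^{2-4d}\big)$$
outside $B(b,\eta)$. Then $\operatorname{Lap}f\ge0$ outside that ball, and $\operatorname{Lap}f(0)>0$. By hypothesis,
$$\int R\wedge\triangle(fg)\wedge\beta_W^{d-1}\le0.$$
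Put $K=K_1\cup(\overline B(b,\eta)\times\operatorname{supp}g)$. By (4), the integrand is nonnegative off $K$ and dominates a positive multiple of $R\wedge\beta_W^d$ near $0$. On $K$ it is bounded in absolute value by $C\sigma_R$. This proves (a).

(b) Let $m$ be the push-forward of $gR\wedge\beta_W^d$ to $\{|q'|<3\delta\}$. Since $R$ vanishes near $K_1$, (4) gives
$$\Big|\int\operatorname{Lap}f\,dm\Big|=d\,\Big|\int fg\,\triangle R\wedge\beta_W^{d-1}\Big|\le C\sup|f|.$$
Thus $\operatorname{Lap}m$ is a measure. Locally, $m$ is then a Newtonian potential plus a harmonic function, so $m\in L^1_{\rm loc}$. It is carried by the null set $Z'$, so $m=0$. ∎

### Proof of Theorem B

We use induction on $k$, the empty product being $T$. Condition (H) is inherited by subfamilies and by larger psh functions. The statement is local, so we may assume that all functions are at most $-1$.

Put $d=p+1-k$ and $S_j=\triangle u_2^j\wedge\dots\wedge\triangle u_k^j\wedge T$. By induction $S_j\to S$. In Steps 1–3 we assume that the $u_i^j$ are smooth.

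**Step 1: an upper bound.** Each $u_1^j$ lies below its mollification at scale $\varepsilon$, and these mollifications converge locally uniformly as $j\to\infty$. Letting $j\to\infty$ and then $\varepsilon\to0$ gives
$$\limsup_j\int u_1^jS_j\wedge\xi\le\int u_1S\wedge\xi$$
for every strongly positive test form $\xi$.

So, on any open set where the $u_1^jS_j$ have locally bounded mass, $u_1$ is locally $\sigma_S$-integrable. On such a set, $u_1S-R$ is positive for every cluster point $R$ of $u_1^jS_j$.

**Step 2: convergence near a point $a$ where some $u_i$ is locally bounded.** Take a small ball $B=B(a,r)$ and $\psi=N(|q-a|^2-r^2)$ with $N$ large. Replace $u_i$ and $u_i^j$ by their regularized maxima with $\psi$. This changes nothing near $a$. It preserves (H), nonpositivity, smoothness of the approximants and convergence from above.

Now $u_i^j=\psi$ outside a fixed compact set $K\subset B$. Take $0\le\chi\in C_c^\infty(B)$ with $\chi=1$ near $K$. For a smooth psh tuple $w$ with $w_i=\psi$ off $K$, define
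$$F_l(w)=\int\chi\,w_l\bigwedge_{m\ne l}\triangle w_m\wedge T\wedge\beta^d.$$
For $l\ne i$, integration by parts with the compactly supported function $w_i-\psi$ gives
$$F_i(w)-F_l(w)=\int\chi\,(\psi\triangle w_l-w_l\triangle\psi)\wedge\bigwedge_{m\ne i,l}\triangle w_m\wedge T\wedge\beta^d.$$
The right side involves only $k-1$ of the functions. By induction we obtain:

$(*)$ Each difference $F_l(w)-F_m(w)$ has a finite limit as $w\to(u_1,\dots,u_k)$ from above, and the limit does not depend on the sequence.

The numbers $F_i(u^j)$ are bounded, because the $u_i^j$ are uniformly bounded and products of $k-1$ factors have locally bounded mass. By $(*)$, the $F_1(u^j)$ are bounded. Thus the currents $\chi u_1^jS_j$ have bounded mass.

For each $j$, choose $j'\ge j$ so large that
$$u_l^{j'}\le u_l^j+\tfrac1j\ \text{ on }\operatorname{supp}\chi\ \text{ for all }l,\qquad\Big|\int\chi u_1^j(S_{j'}-S)\wedge\beta^d\Big|\le\tfrac1j.$$
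The first condition can be met by Hartogs' lemma, since $u_l^j$ is continuous and $u_l^j\ge u_l$.

Replace $u_l^j$ by $u_l^{j'}$ successively for $l=2,\dots,k$. The $l$-th replacement increases $F_l$ by at most $O(1/j)$. By $(*)$, it increases $F_1$ by at most $o(1)$. Hence
$$F_1(u^j)\ge\int\chi u_1^jS_{j'}\wedge\beta^d-o(1)\ge\int\chi u_1S\wedge\beta^d-o(1).$$
If $R$ is a cluster point of $\chi u_1^jS_j$, then $\chi u_1S-R$ is positive by Step 1. The last inequality says that its total trace is at most zero, so it vanishes. Therefore $u_1^jS_j\to u_1S$ near $a$.

**Step 3: the remaining points.** Let $Z=\operatorname{supp}T\cap\bigcap_iZ(u_i)$. We have proved convergence off $Z$, and $\mathcal H^{4d}(Z)=0$. If $d=0$, then $Z$ is empty.

If $d\ge1$, Lemma 4(a) applied to $-u_1^jS_j$ gives locally bounded mass everywhere. By Step 1, $u_1\in L^1_{\rm loc}(\sigma_S)$. For any cluster point $R$, the current $u_1S-R$ is positive and supported in $Z$. Both $\triangle(u_1S)$ and $\triangle R$ are positive, so Lemma 4(b) gives $R=u_1S$.

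**Step 4: general sequences.** Applying Steps 1–3 to mollifications proves integrability and symmetry for every $k$-tuple satisfying (H).

Now let the $u_i^j$ be arbitrary, and fix a test form. By the smooth case, we can mollify the $j$-th tuple so finely that the pairing with this form changes by less than $1/j$, and each function changes by less than $1/j$ in $L^1$ near the support of the form. The mollified tuples tend to $(u_1,\dots,u_k)$ from above. The smooth case then gives the claimed limit. ∎

### Proof of Corollary C

Choose a cut-off $\chi$ equal to $1$ near $\{\varphi\le r\}\cap\operatorname{supp}T$. Then $\varphi_r-\varphi$ vanishes near $\operatorname{supp}\nabla\chi\cap\operatorname{supp}T$. We claim that
$$\int\chi u\big[(\triangle\varphi_r)^p-(\triangle\varphi)^p\big]\wedge T=\sum_{i=0}^{p-1}\int\chi(\varphi_r-\varphi)\,\triangle u\wedge(\triangle\varphi_r)^i\wedge(\triangle\varphi)^{p-1-i}\wedge T.$$
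For mollifications of $u,\varphi,\varphi_r$ at a common small scale, this is integration by parts. By Theorem B, every term converges to the corresponding finite term above.

The function $\varphi_r-\varphi$ vanishes outside the open set $\{\varphi<r\}$, on which $\varphi_r$ is constant. So only $i=0$ contributes, and Fubini's theorem finishes the proof. ∎

## 4. Potentials and attenuation

**Lemma 5.** *Let $T$ be closed positive of dimension $p<n$, and let $B\Subset\Omega$ be a ball. There is a psh function $u$ on $B$ with $\Theta^V(u,\cdot)=\nu(T,\cdot)$.*

*Proof.* Take a cut-off $\eta\ge0$ equal to $1$ near $\overline B$. Put
$$\rho=|x-y|^2+\varepsilon,\qquad\kappa=-\rho^{-2p-1},\qquad U_\varepsilon(x)=\int\kappa\,\eta(y)\,d\sigma_T(y).$$
As $\varepsilon\downarrow0$, the $U_\varepsilon$ decrease to a function $U_0$. It is locally integrable because $4p+2<4n$.

We compute on $\mathbb H^n_x\times\mathbb H^n_y$, where $-1/\rho$ is psh. The chain rule $\triangle h(\rho)=h'\triangle\rho+h''d_0\rho\wedge d_1\rho$ gives
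$$\triangle\kappa\wedge(\triangle\rho)^p=(2p+1)\big(\triangle(-1/\rho)\big)^{p+1}.\tag{5}$$
This form is strongly positive.

Regard $T$ as a closed positive current $\widetilde T$ on the product, independent of $x$. For a quaternionic line $W$, let $\xi=\beta_{W^\perp}^{n-1}/(n-1)!$ in the $x$ variables. For $0\le\phi\in C_c^\infty(B)$, integration by parts gives
$$\int\phi(x)\,\triangle(\eta\kappa)\wedge(\triangle\rho)^p\wedge\xi\wedge\widetilde T=\int\eta\kappa\,\triangle\phi\wedge\xi\wedge(\triangle\rho)^p\wedge\widetilde T.$$
The form $\triangle\phi\wedge\xi$ has top degree in $x$. So only the pure $y$ part of $\triangle\rho$, which is $8\beta$, contributes on the right. The right side is therefore
$$8^pp!\int\phi\,\operatorname{tr}(P_WD^2U_\varepsilon)\,dx.$$

On the left, the term containing $\eta\triangle\kappa$ is nonnegative by (5). The other terms contain a derivative of $\eta$, and on their support $|x-y|$ is bounded below. They are bounded by $C\int\phi$, uniformly in $\varepsilon$ and $W$. Hence $U_\varepsilon+C'|x|^2$ is psh on $B$ for a fixed $C'$, and so is $U_0+C'|x|^2$.

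It remains to compute the density. Let $G(|z|)$ be the mean of $|x-z|^{-4p-2}$ over $|x|<1$. The function $G$ is continuous and decreasing, with $G(t)=O(t^{-4p-2})$. Fix $a\in B$ and put $m(s)=\int_{B(a,s)}\eta\,d\sigma_T$. The solid mean of $U_0$ satisfies
$$-r^2\Phi^V(a,r)=\int_0^\infty r^{-4p}m(rt)\,(-dG(t)).$$
Monotonicity gives $m(s)\le Cs^{4p}$. By dominated convergence, the limit as $r\to0$ is
$$\nu(T,a)\,\alpha_{4p}\int_0^\infty t^{4p}(-dG(t)).$$
The factor multiplying $\nu(T,a)$ is finite, positive and independent of $a$. Divide $U_0+C'|x|^2$ by it. ∎

From now on, a *density function* $\theta$ means either $\nu(T,\cdot)$, with $T$ closed positive of dimension less than $n$, or one of the functions $\Theta^\bullet(u,\cdot)$.

**Lemma 6.** *Let $\theta$ be a density function, $B\Subset\Omega$ a ball, and $0<c<c'$. There are a psh function $v$ on $B$ and $\delta>0$ such that:*

(a) *$v$ is bounded near every point where $\theta<c$;*

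(b) *$v(x)\le-\delta|x-a|^{-2}$ near every $a\in B$ with $\theta(a)\ge c'$, and $v(a)=-\infty$ at such points.*

*Proof.* By Lemma 5 on a slightly larger ball, and proportionality of $\Theta^S$ and $\Theta^V$, we may assume that $\theta$ is $\Theta^M(u,\cdot)$ or $\Theta^V(u,\cdot)$. We may also assume that $u\le0$ on an $r_0$-neighbourhood of $B$.

Let $\Phi$ be the corresponding maximum or mean. For $w\in\mathbb H$, the number $\Phi(x,|w|)$ is the maximum or mean of $u(x+hw)$ over $h\in\mathbb H^n$ with $|h|\le1$. It is therefore psh in $(x,w)$. In particular, $\Phi(x,r)$ is increasing and convex in $t=-r^{-2}$.

The function $\Phi$ is continuous for $r>0$. For the maximum, this follows from continuity in $r$ and inclusions of balls. Define
$$\Psi(x,r)=\Phi(x,r)+cr^{-2},\qquad v(x)=\inf_{0<r<r_0}\Psi(x,r).$$
Since $|w|^{-2}$ is harmonic on $\mathbb H\setminus\{0\}$, the function $\Psi(x,|w|)$ is psh for $w\ne0$.

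*Plurisubharmonicity of $v$.* By decreasing limits, it suffices to treat the infimum over an interval $(r_1,r_2)\Subset(0,r_0)$. Convolve $\Psi$ additively in $x$ and multiplicatively in $r$. This preserves plurisubharmonicity in $(x,w)$ and approximates $\Psi$ locally uniformly, so we may assume that $\Psi$ is smooth.

Next add $\varepsilon H(-r^{-2})$, where $H\ge0$ is smooth, $H''>0$, and $H$ tends to $+\infty$ at both ends of the interval. This also preserves plurisubharmonicity, and the infima decrease to the original one as $\varepsilon\downarrow0$. The infimum $v(x)$ is now attained at a unique $r(x)$, which is smooth by the implicit function theorem.

Fix $x$ and $e\in\mathbb H^n$. Every real linear functional on $\mathbb H$ has the form $\lambda\mapsto\operatorname{Re}(b\lambda)$. So there is $b\in\mathbb H$ with
$$r(x+e\lambda)=|r(x)+b\lambda|+O(|\lambda|^2).$$
Since $\partial_r\Psi$ vanishes at the minimizer,
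$$\Psi\big(x+e\lambda,|r(x)+b\lambda|\big)=v(x+e\lambda)+O(|\lambda|^4).$$
The left side is subharmonic in $\lambda$. Hence the Laplacian of $v(x+e\lambda)$ at $\lambda=0$ is nonnegative. Undoing the approximations, the original $v$ is psh or identically $-\infty$.

(a) Suppose $\theta(x_0)<c$. Then some chord of $t\mapsto\Phi(x_0,r)$, with endpoints corresponding to $r_1<r_2$, has slope less than $c$. The same holds for $x$ near $x_0$. By convexity, $\Psi(x,r)\ge\Psi(x,r_1)$ for $r\le r_1$. Hence $v(x)\ge\Phi(x,r_1)$ near $x_0$, which proves (a). Since $\theta=0$ wherever $u$ is finite, this also shows $v\not\equiv-\infty$.

(b) Put $s=|x-a|$. For $N>1$, inclusions of balls and $u\le0$ give
$$\Phi^M(x,Ns)\le\Phi^M(a,(N+1)s),\qquad\Phi^V(x,Ns)\le(1-1/N)^{4n}\,\Phi^V(a,(N-1)s).$$
In both cases,
$$\limsup_{x\to a}|x-a|^2v(x)\le N^{-2}\big(c-c'(1-1/N)^{4n}\big).$$
Fix $N$ so that the right side is negative, and call it $-2\delta$. The equality $v(a)=-\infty$ follows directly from $\theta(a)>c$. ∎

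**Lemma 7.** *On any flat $\Lambda$, a density function $\theta$ equals $\inf_\Lambda\theta$ almost everywhere. In particular, if $\theta\ge c$ on a nonempty open part of $\Lambda$, then $\theta\ge c$ on $\Lambda$.*

*Proof.* Let $B\Subset\Omega$ be a ball meeting $\Lambda$, and let $\inf_{\Lambda\cap B}\theta<c<c'$. The function $v$ of Lemma 6 is finite somewhere on the ball $\Lambda\cap B$. Its restriction is therefore subharmonic and finite almost everywhere. By (b), $\theta<c'$ almost everywhere on $\Lambda\cap B$.

Thus $\theta$ equals its infimum almost everywhere on each such ball. These infima agree on overlapping balls, and $\Lambda$ is connected. ∎

## 5. Flatness in the top dimension

We use two theorems of geometric measure theory.

**Preiss [P].** Suppose that a Radon measure $\mu$ has positive finite $m$-density $\vartheta$ at $\mu$-almost every point. Then $\mu$ is $m$-rectifiable. In particular, at $\mu$-almost every $x$, the rescalings $r^{-m}\mu(x+r\,\cdot)$ converge to $\vartheta(x)\mathcal H^m|_{\Pi_x}$ for a real $m$-dimensional subspace $\Pi_x$.

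**Allard [A], [S, Thm. 24.2].** There is a dimensional constant $\varepsilon_0>0$ with the following property. Let $\mu$ be $m$-rectifiable with $\vartheta\ge1$ almost everywhere. Assume that $\mu$ is stationary, meaning that $\int P_{\Pi_x}\nabla g\,d\mu=0$ for all test functions $g$. Then $\operatorname{supp}\mu$ is a $C^1$ submanifold of dimension $m$ near each of its points of density less than $1+\varepsilon_0$.

**Lemma 8.** *Let $T$ be closed positive of dimension $p$, with $1\le p<n$, and let $c>0$. If $\mathcal H^{4p}(E_c(T))>0$, then $E_{c/2}(T)$ contains a $p$-flat.*

*Proof.* Choose a ball $B\Subset\Omega$ with $\mathcal H^{4p}(E_c(T)\cap B)>0$. Lemma 6 gives a psh function $v$ on $B$ with
$$E_c(T)\cap B\subset F:=\{v=-\infty\}\subset E_{c/2}(T).$$
The current $\mathbf 1_FT$ is closed by Lemma 2. Its trace $\mu=\sigma_T|_F$ is nonzero by (2). By differentiation of measures, $\mu$ has density $\vartheta=\nu(T,\cdot)\in[c/2,\infty)$ almost everywhere. So Preiss's theorem applies with $m=4p$.

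Let $A$ be the matrix field of Lemma 1 for $\mathbf 1_FT$. Rescale (3) at a Lebesgue point $x$ of $A$ where $\Pi_x$ exists. In the limit,
$$A(x)\int_{\Pi_x}\nabla g\,d\mathcal H^{4p}=0\qquad(g\in C_c^\infty(\mathbb H^n)).$$
These integrals fill out $\Pi_x^\perp$, so $A(x)$ vanishes on $\Pi_x^\perp$. Since $0\le A(x)\le I$ and $\operatorname{tr}A(x)=4p$, it follows that $A(x)=P_{\Pi_x}$. Thus $\Pi_x$ is a quaternionic subspace, and (3) says that $\mu$ is stationary.

Divide $\mu$ by the essential infimum of $\vartheta$, which is positive. The new density is at least $1$ almost everywhere and lies in $[1,1+\varepsilon_0)$ at some point. By Allard's theorem, a nonempty open part $N$ of $\operatorname{supp}\mu$ is a $C^1$ submanifold. Its tangent spaces are quaternionic on a dense set, and hence everywhere.

Such a submanifold is flat, by the following classical argument. Locally $N$ is the graph of a $C^1$ map $f$ from an open subset of $\mathbb H^p$ to $\mathbb H^{n-p}$, with right $\mathbb H$-linear differential. The map is holomorphic for right multiplication by $\mathbf i$, so it is smooth. Its second differential $b$ is right $\mathbb H$-linear in each argument. Therefore
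$$b(X,Y)\,\mathbf{ij}=b(X\mathbf i,Y\mathbf j)=b(X,Y)\,\mathbf{ji},$$
and $b=0$.

So $\operatorname{supp}\mu\subset E_{c/2}(T)$ contains an open part of a $p$-plane. By Lemma 7, $E_{c/2}(T)$ contains the whole flat. ∎

## 6. Proof of Theorem A

**Proposition 9.** *If $T$ is closed positive of dimension $p<n$ and $c>0$, then $E_c(T)$ is locally contained in a finite union of planes of dimension at most $p$.*

*Proof.* We use induction on $p$. For $p=0$, the set $E_c(T)$ consists of the atoms of mass at least $c$ of a Radon measure, so it is locally finite.

Let $p\ge1$, and take concentric balls $B\Subset B'\Subset\Omega$. Consider the $p$-planes $L$ that meet $B$ and satisfy $L\cap B'\subset E_{c/4}(T)$. Their volumes in $B'$ are bounded below, their pairwise intersections are null, and $\mathcal H^{4p}(E_{c/4}(T)\cap B')$ is finite. So there are finitely many of them.

Let $Y$ be their union. It is the $-\infty$ set of the psh function $-\sum_L\operatorname{dist}(\cdot,L)^{-2}$. By Lemma 2, $T'=\mathbf 1_{B\setminus Y}T$ is closed positive on $B$. Also,
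$$E_c(T)\cap B\subset Y\cup E_c(T').$$

We claim that $\mathcal H^{4p}(E_{c/2}(T'))=0$. Otherwise Lemma 8 gives a $p$-plane $L$ with $\emptyset\ne L\cap B\subset E_{c/4}(T')$. Then $\sigma_{T'}(L\cap B)>0$ by (2). But Lemma 7 gives $L\cap B'\subset E_{c/4}(T)$, so $L\subset Y$. This contradicts the definition of $T'$.

Apply Lemma 6 to $\nu(T',\cdot)$ on a smaller concentric ball, with thresholds $c/2<c$. The resulting function $v$ has $Z(v)\subset E_{c/2}(T')$, so $\mathcal H^{4p}(Z(v))=0$. Theorem B, applied to the constant current $1$ of dimension $n$, defines the successive powers of $\triangle v$ up to
$$S=(\triangle v)^{n-p+1}.$$
This is a closed positive current of dimension $p-1$.

At every point $a\in E_c(T')$ of the smaller ball, Lemma 6(b) and repeated use of Lemma 3 give
$$\nu(S,a)\ge c_1:=\frac{\alpha_{4n}}{\alpha_{4p-4}}\,\delta^{\,n-p+1}>0.$$
Thus $E_c(T')\subset E_{c_1}(S)$ in that ball. The induction hypothesis for $S$ finishes the proof. ∎

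### Parts (1) and (3)

Let $\theta$ be a density function and $E=\{\theta\ge c\}$. We show by induction on $\dim L$ that, for every plane $L$, the set $E\cap L$ is locally a finite union of planes. This is clear when $\dim L=0$.

Let $\dim L\ge1$, and let $B\Subset\Omega$ be a ball centred at $a\in L$. If $L\cap B\subset E$, there is nothing to prove. Otherwise choose $x_0\in L\cap B$ and $c_0$ with $\theta(x_0)<c_0<c$. Apply Lemma 6 with thresholds $c_0<c$.

The restriction $w=v|_{L\cap B}$ is finite at $x_0$, so it is psh on $L\cap B$. By Lemma 6(b), $\Theta^S(w,\cdot)\ge\delta$ on $E\cap L\cap B$. Apply Proposition 9 to $\triangle w$ inside $L$. Near $a$, it places $E\cap L$ in a finite union of proper subplanes $L_i\subset L$. Hence $E\cap L=\bigcup_i(E\cap L_i)$ near $a$, and the induction hypothesis applies.

Now take $L=\mathbb H^n$. Every point lies in a ball $B$ such that $E\cap B$ is a finite union of nonempty sets $L_i\cap B$. By Lemma 7, the flat $\Lambda_i$ that extends $L_i\cap B$ lies in $E$. Every flat in $E$ that meets $B$ is contained in one of the $\Lambda_i$. Hence the maximal flats in $E$ form a locally finite family whose union is $E$.

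When $\theta=\nu(T,\cdot)$, these flats have dimension at most $p$, by (2). ∎

### Part (2)

For $p=0$, this is the decomposition of a measure into its atomic and nonatomic parts. Let $p\ge1$, and let $\Lambda$ be a $p$-flat, with adapted coordinates.

By Lemma 2, $\mathbf 1_\Lambda T$ is closed. If $\ell$ is a real affine function vanishing on $\Lambda$, then $\ell\,\mathbf 1_\Lambda T=0$, and so $d_0\ell\wedge\mathbf 1_\Lambda T=0$. Thus $\omega^j\wedge\mathbf 1_\Lambda T=0$ for all $j\ge2p$. This forces
$$\mathbf 1_\Lambda T=m\,\omega^{2p}\wedge\dots\wedge\omega^{2n-1}$$
for a positive measure $m$ on $\Lambda$. Closedness says that all derivatives of $m$ along $\Lambda$ vanish. Hence $\mathbf 1_\Lambda T=\lambda[\Lambda]$ for a constant $\lambda\ge0$.

Distinct $p$-flats meet in $\sigma_T$-null sets. So only countably many flats $\Lambda_j$ have a coefficient $\lambda_j>0$. The current
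$$R=T-\sum_j\lambda_j[\Lambda_j]=\mathbf 1_{\Omega\setminus\bigcup_j\Lambda_j}T$$
is closed and positive, and it charges no $p$-flat. By (2), no $E_c(R)$ contains a $p$-flat.

Conversely, consider any decomposition as in the theorem. If its remainder charged a $p$-flat $\Lambda$, it would dominate $\lambda[\Lambda]$ for some $\lambda>0$, by the argument above. Then $\Lambda\subset E_\lambda(R)$, which is excluded. So the coefficients are determined by the currents $\mathbf 1_\Lambda T$, and the decomposition is unique. ∎

## 7. Sharpness

Let $L$ be a plane of dimension at most $p<n$, and let $u_L=-\operatorname{dist}(\cdot,L)^{-2}$. Theorem B defines the closed positive current $T_L=(\triangle u_L)^{n-p}$, which has dimension $p$. It is smooth off $L$, so its Lelong numbers vanish there. By Lemma 3 they are bounded below by a positive constant on $L$.

**Theorem A is optimal.** For finitely many such planes $L_i$ and small $c>0$,
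$$E_c\Big(\sum_iT_{L_i}\Big)=\bigcup_iL_i.$$

**In (H), "zero" cannot be replaced by "locally finite".** Take $\dim L=p$, the current $T=1$, and $k=n-p+1$ copies of $u_L$. Condition (H) holds for $|I|<k$. For $|I|=k$, the relevant measure $\mathcal H^{4p}|_L$ is locally finite. However, $T_L$ charges $L$ by (2), and $u_L=-\infty$ on $L$. So $u_L\notin L^1_{\rm loc}(\sigma_{T_L})$.
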